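# Operator systems over the positive semidefinite cone: classification of finite descriptions and failure of exactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Netzer proved that the operator system of doubly positive (PPT) matrices is not finitely generated, and that the system of decomposable matrices has no finite-dimensional realization. We strengthen this in two directions. First, among all operator systems over the cone of positive semidefinite $d\times d$ matrices, $d\ge2$, exactly two are both finitely generated and finite-dimensionally realizable: the standard one and its partial transpose. Second, the PPT system stays at a fixed trace distance from the system generated by any one of its levels, and this distance tends to the largest possible value as $d\to\infty$. For every $d\ge2$, neither the decomposable nor the separable system can be realized in an exact C\*-algebra.

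## 1. Introduction

Let $d\ge2$ and $M_d=M_d(\mathbb C)$. An *operator system over $M_d^+$* is a family $\mathcal C=(\mathcal C_n)_{n\ge1}$ of closed convex cones of Hermitian elements of $M_d\otimes M_n$, with $\mathcal C_1=M_d^+$, that is closed under the compressions $X\mapsto(1\otimes V)^*X(1\otimes V)$ for rectangular matrices $V$. Its order unit is $I_d$.

The system is *finitely generated* if it consists of the finite sums of compressions of one element. It is *finite-dimensionally realizable* if there is a unital $*$-linear map $\Phi:M_d\to M_N$ such that $X\in\mathcal C\iff(\Phi\otimes\mathrm{id})(X)\ge0$. We write $\mathcal C^{[k]}$ for the family of finite sums of compressions of elements of $\mathcal C_k$. Every finitely generated subsystem of $\mathcal C$ lies in some $\mathcal C^{[k]}$.

Let $\Gamma$ be transposition on the first factor. The standard examples are the positive semidefinite matrices $\mathrm{Psd}_d$, their partial transposes $\mathrm{Psd}_d^\Gamma$, the separable matrices $\mathrm{Sep}_d$, the block positive matrices $\mathrm{Bpsd}_d$, and
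$$\mathrm{Dpsd}_d=\mathrm{Psd}_d\cap\mathrm{Psd}_d^\Gamma,\qquad \mathrm{Decomp}_d=\mathrm{Psd}_d+\mathrm{Psd}_d^\Gamma .$$

We use the following facts from [BN, §2]. Free duality is an inclusion-reversing involution on systems over $M_d^+$. It exchanges finite generation and finite-dimensional realizability. It fixes $\mathrm{Psd}_d$ and $\mathrm{Psd}_d^\Gamma$, exchanges $\mathrm{Dpsd}_d$ with $\mathrm{Decomp}_d$, and exchanges $\mathrm{Sep}_d$ with $\mathrm{Bpsd}_d$.

### Previous results

The main theorem of Berger and Netzer [BN] says that $\mathrm{Dpsd}_d$ is not finitely generated and $\mathrm{Decomp}_d$ is not finite-dimensionally realizable. The strongest related results that I know of are these.

* **Systems with both finiteness properties.** If a bounded *real* free spectrahedron has a free spectrahedral polar dual, then its first level is a polytope [EHKM]. Evert–Passer [EP] and Evert–Graham [EG] extend this. These results require invariance under complex conjugation. The statement fails without it, and [EP] gives a family of complex examples.
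* **Generation by one level.** Chen and Đoković [CD] constructed extreme PPT states with local ranks $3$ and $n$ for every $n\ge4$. It follows that $\mathrm{Dpsd}_d\ne\mathrm{Dpsd}_d^{[k]}$ for $d\ge3$ and all $k$. For $d=2$, [EP] gives free extreme points of sizes 4 and 6.
* **Subhomogeneity.** Realizations in $M_k(A)$ with $A$ commutative are studied by Dannemüller and Netzer [DN]. Netzer [N] proved that $\mathrm{Sep}_d$ has no such realization for $d\ge2$, and likewise for the minimal systems over Lorentz cones of dimension at least 4.
* **Distance from separable states.** PPT states can be almost perfectly distinguishable from all separable states when the dimensions are large [BS, BHHJS, RSCH]. This concerns $\mathrm{Dpsd}_d^{[1]}=\mathrm{Sep}_d$.
* **Exactness.** Junge and Pisier [JP] give general lower bounds on exactness constants, which are effective in high dimension. Low-dimensional operator systems without exactness or without the lifting property, different from those considered here, appear in [K, FMMS, S].

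### New results

**Theorem A.** *Let $d\ge2$. An operator system over $M_d^+$ is both finitely generated and finite-dimensionally realizable if and only if it equals $\mathrm{Psd}_d$ or $\mathrm{Psd}_d^\Gamma$.*

No symmetry is assumed. For example, let $\Lambda_1,\dots,\Lambda_s$ be any positive maps from $M_d$ to matrix algebras, not all completely positive. The system
$$\{X\ge0:\ (\Lambda_i\otimes\mathrm{id})(X)\ge0\text{ for all }i\}$$
is finite-dimensionally realizable and strictly contained in $\mathrm{Psd}_d$. By Theorem A it is not finitely generated, and its dual is not finite-dimensionally realizable. The main theorem of [BN] is the case of a single map, the transpose.

The next theorem rules out approximate generation, even by an entire level.

**Theorem B.** *There are absolute constants $\varepsilon,\gamma>0$ such that the following hold for all $d\ge2$ and $k\ge1$.*

1. *Let $\mathcal C$ be $\mathrm{Dpsd}_d$ or $\mathrm{Bpsd}_d$. There are $n$ and $X\in\mathcal C_n$ with $\operatorname{tr}X=1$ such that $\|X-X'\|_1\ge\varepsilon$ for every $X'\in\mathcal C^{[k]}_n$.*
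2. *There are $n$ and a PPT state $\rho$ on $\mathbb C^d\otimes\mathbb C^n$ such that every state $\sigma\in(\mathrm{Dpsd}_d^{[k]})_n$ satisfies*
$$\tfrac12\|\rho-\sigma\|_1\ge1-d^{-\gamma}.$$

The constants are not optimized. What matters is that they do not depend on $k$.

**Theorem C.** *For every $d\ge2$, the systems $\mathrm{Decomp}_d$ and $\mathrm{Sep}_d$ are not exact, and the systems $\mathrm{Dpsd}_d$ and $\mathrm{Bpsd}_d$ fail the lifting property.*

Thus $\mathrm{Decomp}_d$ and $\mathrm{Sep}_d$ have no realization in any exact C\*-algebra. This class includes all nuclear algebras, hence all type I algebras, and in particular the finite-dimensional and subhomogeneous algebras considered in [BN] and [N].

Section 2 proves Theorem A. Sections 3 and 4 are independent of it and prove Theorems B and C.

## 2. Proof of Theorem A

Both $\mathrm{Psd}_d$ and $\mathrm{Psd}_d^\Gamma$ have the two properties [BN]. Conversely, suppose $\mathcal C$ has both. Write elements of $M_d\otimes M_n$ as $[x_{ij}]_{i,j\le n}$ with $x_{ij}\in M_d$.

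Let $\Phi:M_d\to M_N$ be a realization; it is injective. Let $[a_{st}]\in\mathcal C_m$ be a generator, and put
$$\Psi(w,w')=\sum_{s,t}w_s\,a_{st}\,\overline{w'_t}\qquad(w,w'\in\mathbb C^m).$$
Then $\Psi(w',w)=\Psi(w,w')^*$, and
$$[x_{ij}]\in\mathcal C_n\iff[\Phi(x_{ij})]\ge0\iff[x_{ij}]\text{ is a finite sum of matrices }[\Psi(w_i,w_j)].\tag{1}$$

We will show that $\mathcal C$ or $\mathcal C^\Gamma$ contains $\mathrm{Psd}_d$. Duality then finishes the proof. We repeatedly use that $T\ge0$ and $\xi^*T\xi=0$ imply $T\xi=0$. Put
$$\mathbb A=\{v\in\mathbb C^d:e_1^*v=1\},\qquad \Phi_{v,v'}=\Phi(vv'^*),\qquad r=\max_{v\in\mathbb A}\operatorname{rank}\Phi_{v,v}.$$

### 2.1. Choosing between $\mathcal C$ and $\mathcal C^\Gamma$

For $v\ne0$, consider the complex vector space
$$L(v)=\{y\in M_d:\ker\Phi_{v,v}\subseteq\ker\Phi(y^*)\}.$$

**Lemma 1.** *After replacing $\mathcal C$ by $\mathcal C^\Gamma$ if necessary, there is a nonempty open set $U\subseteq\mathbb A$ such that $L(v)\subseteq\{va^*:a\in\mathbb C^d\}$ for every $v\in U$.*

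*Proof.* For each $u\ne0$ there is $z\in\mathbb C^N$ with
$$z^*\Phi(x)z=u^*xu\qquad(x\in M_d).\tag{2}$$
Indeed, the positive functional $\Phi(x)\mapsto u^*xu$ extends positively to $M_N$, and the extension is a sum of vector functionals. Each summand, composed with $\Phi$, is dominated by the pure functional $x\mapsto u^*xu$, and so is a multiple of it. Rescale a nonzero summand.

Condition (2) is semialgebraic. Hence we can choose $z=z(u)$ semialgebraically, and this choice is $C^1$ on a nonempty open set $U'\subseteq\mathbb C^d\setminus\{0\}$ (see [BCR]). The vectors $v\ne0$ with $v^\perp\cap U'\ne\emptyset$ form a nonempty open set, invariant under nonzero scalars. Fix a unit vector $v$ in this set, put $H=\Phi_{v,v}$, and let $y\in L(v)$.

For every nonzero $u\perp v$, (2) gives $Hz(u)=0$, and hence $u^*y^*u=0$. Thus the compression of $y$ to $v^\perp$ vanishes, so $y=va^*+bv^*$ for some vectors $a,b$. We claim that
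$$(u^*a)(u^*b)=0\qquad(u\in v^\perp\cap U').\tag{3}$$

By rescaling $u$ and the local choice of $z$, we may assume $\|u\|=1$. For small $s\in\mathbb C$, put $v_s=v+su$ and $u_s=u-\bar sv$. Then $u_s\perp v_s$. Write
$$z(u_s)=z_0+sz_1+\bar sz_2+o(|s|).$$
Differentiating $\Phi(v_sv_s^*)z(u_s)=0$ at $s=0$ gives
$$\Phi(uv^*)z_0=-Hz_1,\qquad\Phi(vu^*)z_0=-Hz_2.$$
Also $Hz_0=0$, and $z(u_s)^*Hz(u_s)=|s|^2$ by (2). Comparing second-order terms gives
$$z_1^*Hz_2=0,\qquad z_1^*Hz_1+z_2^*Hz_2=1.\tag{4}$$

We have $y^*=\alpha\,uv^*+\beta\,vu^*+x$, where $\alpha=u^*a$, $\beta=b^*u$ and $xu=x^*u=0$. The matrix $x$ is a linear combination of positive matrices annihilating $u$, so $\Phi(x)z_0=0$ by (2). Therefore
$$0=\Phi(y^*)z_0=-H(\alpha z_1+\beta z_2).$$
By (4), it follows that $|\alpha|^2z_1^*Hz_1+|\beta|^2z_2^*Hz_2=0$, and then that $\alpha\beta=0$. This proves (3).

Since (3) holds on an open subset of $v^\perp$, one of its two factors vanishes on all of $v^\perp$. So $a$ or $b$ is a multiple of $v$. The vector space $L(v)$ is therefore contained in the union of $\{va^*:a\in\mathbb C^d\}$ and $\{bv^*:b\in\mathbb C^d\}$, and hence in one of them.

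The two alternatives are semialgebraic conditions on $v$, so one holds on a nonempty open subset of $\mathbb A$. Passing to $\mathcal C^\Gamma$, with realization $x\mapsto\Phi(x^T)$, replaces $v$ by $\bar v$ and $L(v)$ by $L(v)^T$. This exchanges the alternatives. ∎

### 2.2. Reduction to scalar matrices

For points $v_1,\dots,v_n\in U$ and a Hermitian matrix $E\in M_n$, write
$$\widehat E=[E_{ij}\Phi_{v_i,v_j}].$$
Call $E$ *admissible* at these points if $\widehat E\ge0$, that is, if $[E_{ij}v_iv_j^*]\in\mathcal C_n$. These cones are analogous to Paulsen's Schur ideals [P]. Inner products below are linear in the first variable.

**Lemma 2.** *After shrinking $U$, there are a finite-dimensional Hilbert space $\mathcal K$ and nonzero subspaces $\Theta(v)\subseteq\mathcal K$, $v\in U$, with the following properties.*

1. *There are finitely many holomorphic polynomial maps $\mathbb A\to\mathcal K$ whose values span $\Theta(v)$ at each $v\in U$. The orthogonal projection $P_v$ onto $\Theta(v)$ is continuous in $v$, and $\|P_v-P_{v'}\|<1$ for $v,v'\in U$.*
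2. *$E$ is admissible if and only if it is a finite sum of Gram matrices $[\langle\theta_i,\theta_j\rangle]$ with $\theta_i\in\Theta(v_i)$.*
3. *For $v,v'\in U$, we have $\operatorname{rank}\Phi_{v,v}=r$ and $\operatorname{ran}\Phi_{v,v'}\subseteq\operatorname{ran}\Phi_{v,v}$.*

*Proof.* For $v\in U$, let $W(v)=\{w:\Psi(w,w)\in\mathbb R\,vv^*\}$. If $w\in W(v)$ and $w'$ is arbitrary, then (1), applied to the pair $w,w'$, gives $\Psi(w,w')\in L(v)$. By Lemma 1,
$$\Psi(w,w')=ve_1^*\Psi(w,w')\quad\text{for all }w'.\tag{5}$$
Conversely, (5) implies $w\in W(v)$, because $\Psi(w,w)\ge0$. Thus $W(v)$ is the kernel of a matrix whose entries are complex affine functions of $v$. By Cramer's rule it has a polynomial basis on a smaller open set.

Let $\mathcal K$ be the quotient of $\mathbb C^m$ by the null space of the positive semidefinite form $\langle w,w'\rangle=e_1^*\Psi(w,w')e_1$. Let $\Theta(v)$ be the image of $W(v)$. Equation (5) and its adjoint give
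$$\Psi(w,w')=\langle w,w'\rangle\,vv'^*\qquad(w\in W(v),\ w'\in W(v')).$$
In any decomposition (1) of $[E_{ij}v_iv_j^*]$, positivity of the diagonal entries forces $w_i\in W(v_i)$ in every summand. This proves property 2. Taking $E=(1)$ shows that $\Theta(v)\ne0$.

Shrink $U$ so that $\dim\Theta(v)$ is constant and $\operatorname{rank}\Phi_{v,v}=r$. The latter condition holds on a dense open subset of $\mathbb A$. Now $P_v$ is continuous, and a further shrinking gives property 1.

By property 1, $\Theta(v)$ and $\Theta(v')$ are never orthogonal. So some admissible matrix at $(v,v')$ has a nonzero off-diagonal entry. Positivity of the corresponding block matrix gives the range inclusion in property 3. ∎

### 2.3. Extremal extensions

We enlarge admissible matrices one row at a time, in the spirit of the dilation procedure of Evert and Helton [EH]. For $E$ admissible at $v_1,\dots,v_n$ and for $v\in U$, define a space of row vectors by
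$$O_E(v)=\Big\{\beta\in\mathbb C^n:\ \sum_j\beta_j\Phi_{v,v_j}\eta_j=0\text{ for all }\eta\in\ker\widehat E\Big\}.$$
If $\begin{pmatrix}E&\beta^*\\\beta&t\end{pmatrix}$ is admissible at $v_1,\dots,v_n,v$, then $\beta\in O_E(v)$.

Call an admissible matrix $E$ *rigid* if it satisfies the following conditions.

* **(R1)** Its diagonal entries are positive.
* **(R2)** Every Hermitian $F$ with $\ker\widehat F\supseteq\ker\widehat E$ is a real multiple of $E$.
* **(R3)** $\dim O_E(v)\le1$ for all $v$ in a dense open subset of $U$.

The matrix $E=(1)$ is rigid at any point. For this matrix, $O_E(v)=\mathbb C$ for every $v\in U$, by Lemma 2(3).

Suppose $E$ is rigid. By (R2), all summands in Lemma 2(2) are multiples of $E$. Hence $E$ is a single Gram matrix $[\langle\theta_i,\theta_j\rangle]$, with $0\ne\theta_i\in\Theta(v_i)$. Adjoining one more vector shows that
$$(\langle\theta,\theta_j\rangle)_{j\le n}\in O_E(v)\qquad(v\in U,\ \theta\in\Theta(v)).\tag{6}$$
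Taking $\theta=P_v\theta_1$ shows that $O_E(v)\ne0$ for every $v\in U$.

**Lemma 3.** *Let $E$ be rigid and suppose $O_E(v)=\mathbb C\beta$. Then for some $t>0$, the matrix $E'=\begin{pmatrix}E&\beta^*\\\beta&t\end{pmatrix}$ is rigid at $v_1,\dots,v_n,v$, and*
$$\operatorname{rank}\widehat{E'}<\operatorname{rank}\widehat E+r.$$

*Proof.* Put $H=\Phi_{v,v}$ and $B=(\beta_1\Phi_{v,v_1},\dots,\beta_n\Phi_{v,v_n})$, so that
$$\widehat{E'}=\begin{pmatrix}\widehat E&B^*\\B&tH\end{pmatrix}.$$
We have $B\ne0$ because $\Phi$ is injective. Also $\ker\widehat E\subseteq\ker B$ and $\operatorname{ran}B\subseteq\operatorname{ran}H$.

Let $\dagger$ denote the pseudoinverse. The matrix $G=B\widehat E^\dagger B^*$ is positive and nonzero, with range in $\operatorname{ran}H$. By the Schur complement criterion, $E'$ is admissible exactly when $tH\ge G$. Choose the least such $t$. Then $t>0$, and there is a nonzero $\xi\in\operatorname{ran}H$ with $(tH-G)\xi=0$. This gives (R1) and the rank inequality.

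With $\eta=-\widehat E^\dagger B^*\xi$, we have
$$\ker\widehat E\oplus0\subseteq\ker\widehat{E'},\qquad(\eta,\xi)\in\ker\widehat{E'},\qquad H\xi\ne0,\qquad B^*\xi\ne0.$$
The last assertion follows from $G\xi=tH\xi\ne0$.

For (R2), let $F'=\begin{pmatrix}F&\zeta^*\\\zeta&s\end{pmatrix}$ be Hermitian with $\ker\widehat{F'}\supseteq\ker\widehat{E'}$. Testing on $\ker\widehat E\oplus0$ gives $F\in\mathbb RE$ and $\zeta\in O_E(v)=\mathbb C\beta$. After subtracting a real multiple of $E'$, we may assume $F=0$ and $\zeta=\mu\beta$. Testing on $(\eta,\xi)$ gives $\bar\mu B^*\xi=0$, so $\mu=0$. It then gives $sH\xi=0$, so $s=0$.

For (R3), let $(\zeta,\zeta_{n+1})\in O_{E'}(v')$. Then $\zeta\in O_E(v')$. If $\zeta=0$, testing on $(\eta,\xi)$ gives $\zeta_{n+1}\Phi_{v',v}\xi=0$. The affine map $v'\mapsto\Phi_{v',v}\xi$ is nonzero at $v'=v$, hence nonzero on a dense open set. On that set, $O_{E'}(v')$ embeds in $O_E(v')$. ∎

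Call a subspace of $\mathcal K$ *reducing* if it is invariant under every $P_v$, $v\in U$.

**Lemma 4.** *For any $v_1,v_2\in U$ there is a reducing subspace $\mathcal K_0$ such that $\Theta(v_1)\cap\mathcal K_0\ne0$ and*
$$\operatorname{rank}\big[\langle\theta_i,\theta_j\rangle\Phi_{v_i,v_j}\big]_{i,j=1}^2<2r\quad\text{for all }\theta_i\in\Theta(v_i)\cap\mathcal K_0.\tag{7}$$

*Proof.* Apply Lemma 3 to the matrix $(1)$ at $v_1$ and the point $v_2$. This gives a rigid $2\times2$ matrix $E_2$ with $\operatorname{rank}\widehat{E_2}<2r$.

Suppose a rigid extension of $E_2$ has been constructed at $v_1,\dots,v_n$. The set
$$\{v\in U:P_v\notin\operatorname{span}(P_{v_1},\dots,P_{v_n})\}$$
is open. If it is nonempty, it meets the dense set in (R3), and Lemma 3 lets us adjoin one of its points. The span grows at each step, so the process stops. We obtain a rigid extension $E=[\langle\theta_i,\theta_j\rangle]_{i,j\le n}$ of $E_2$ such that every $P_v$ lies in the span of the $P_{v_j}$.

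Let $\Pi$ be the projection onto $\mathcal K_0=\operatorname{span}(\theta_1,\dots,\theta_n)$. By (6) and (R3), $\operatorname{rank}\Pi P_v\le1$ on a dense subset of $U$. By continuity this holds on all of $U$. Since $0\ne\theta_j\in\Theta(v_j)\cap\mathcal K_0$, we obtain
$$\Pi\,\Theta(v_j)=\mathbb C\theta_j\subseteq\Theta(v_j).$$
Thus $\Pi$ commutes with each $P_{v_j}$, and so with every $P_v$. Moreover $\Theta(v_j)\cap\mathcal K_0=\mathbb C\theta_j$. Now (7) follows from $\operatorname{rank}\widehat{E_2}<2r$. ∎

### 2.4. A common vector

**Lemma 5.** *There is a unit vector $\theta_0$ that belongs to $\Theta(v)$ for all $v$ in a nonempty open subset of $U$.*

*Proof.* The $P_v$ and the identity generate a finite-dimensional C\*-algebra. Its subrepresentations on $\mathcal K$ fall into finitely many unitary equivalence classes. Since $\Theta(v)\cap\mathcal K_0=P_v\mathcal K_0$, the conclusion of Lemma 4 depends only on the class of $\mathcal K_0$. So finitely many of these subspaces, say $\mathcal K_1,\dots,\mathcal K_p$, suffice for all pairs $(v_1,v_2)\in U^2$.

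For each $l$, project a suitable polynomial map from Lemma 2(1) onto $\mathcal K_l$. This gives a nonzero holomorphic polynomial map $\theta^{(l)}$ with $\theta^{(l)}(v)\in\Theta(v)\cap\mathcal K_l$ for $v\in U$. Let $f_l(v_1,v_2)$ be the sum of the squared moduli of the $2r\times2r$ minors of the matrix in (7), evaluated at $\theta_i=\theta^{(l)}(v_i)$.

Each $f_l$ is a real polynomial on $\mathbb A^2$, and $\prod_lf_l$ vanishes on $U^2$. Hence some $f_l$ is identically zero. For the corresponding map $\theta=\theta^{(l)}$,
$$\operatorname{rank}\big[\langle\theta(v_i),\theta(v_j)\rangle\Phi_{v_i,v_j}\big]_{i,j=1}^2<2r\qquad\text{for all }v_1,v_2\in\mathbb A.\tag{8}$$

It suffices to show that $\theta(U)$ lies in a one-dimensional subspace. Suppose instead that $\theta(v')$ and $\theta(v'')$ are independent for some $v',v''\in U$. Put $v(s)=v'+s(v''-v')$. Write $\theta(v(s))=g(s)h(s)$, where $g$ is the greatest common divisor of the coordinates. Then $h:\mathbb C\to\mathcal K$ is a nonconstant polynomial map without zeros. The set
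$$\Omega=\{s:g(s)\ne0,\ \operatorname{rank}\Phi_{v(s),v(s)}=r\}$$
contains $0$ and is the complement of a real algebraic set. It is therefore open and dense in $\mathbb C$.

Consider the holomorphic polynomial $q(s,t)=\langle h(s),h(\bar t)\rangle$. The function $q(s,\bar s)=\|h(s)\|^2$ is positive and unbounded. So $q$ is nonconstant, and it does not vanish identically on any line $s=\text{const}$ or $t=\text{const}$. An irreducible factor of $q$ must therefore involve both variables. At all but finitely many points of its zero curve, both of its partial derivatives are nonzero. Near such a point, the curve is the graph of a homeomorphism between open subsets of $\mathbb C$.

Since $\Omega$ and its complex conjugate are open and dense, this graph contains a point $(s_1,\bar s_2)$ with $s_1,s_2\in\Omega$. At $v_i=v(s_i)$, the matrix in (8) is block diagonal and has rank $2r$. This is a contradiction. ∎

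**Completion of the proof of Theorem A.** The open set in Lemma 5 contains a basis $v_1,\dots,v_d$ of $\mathbb C^d$. By Lemma 2(2), the all-ones matrix is admissible at these points, so $[v_iv_j^*]\in\mathcal C_d$. Every matrix $[y_iy_j^*]$ with $y_i\in\mathbb C^d$ is a compression of this one, and every element of $\mathrm{Psd}_d$ is a sum of such matrices.

Undoing the possible transposition in Lemma 1, we conclude that $\mathcal C$ contains $\mathrm{Psd}_d$ or $\mathrm{Psd}_d^\Gamma$. The free dual of $\mathcal C$ satisfies the same hypotheses, so it also contains one of them. Hence $\mathcal C$ is contained in one of them. Neither of these two systems contains the other when $d\ge2$, so $\mathcal C$ equals one of them. ∎

## 3. Two families of maps on $M_2$

For a linear map $\psi$ on $M_d$, let $J(\psi)=\sum_{i,j}e_{ij}\otimes\psi(e_{ij})$ be its Choi matrix. The system $\mathrm{Bpsd}_d$ consists of the Choi matrices of positive maps. The system $\mathrm{Dpsd}_d$ consists of those of *PPT maps*, meaning maps that are both completely positive and completely copositive. Compressing $J(\psi)$ corresponds to replacing $\psi$ by $V^*\psi(\cdot)V$.

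We construct maps with operator parameters whose dilations split, with a uniform error estimate. The constructions are in the spirit of P. Horodecki's $2\times4$ PPT entangled state [H] and Woronowicz's nonextendible positive maps [Wo]. All properties needed are proved here.

**Proposition 6.** *Let $\mathcal P$ be the class of PPT maps or the class of positive maps on $M_2$. Let $\mathfrak A$ be a unital C\*-algebra generated by its unit and two self-adjoint elements, and put $\mathfrak B=M_4(\mathfrak A)$. There are a $*$-linear map $\varphi_0:M_2\to\mathfrak B$, a self-adjoint $W\in M_2\otimes\mathfrak B$ and a constant $C$ with the following properties.*

1. *$\varphi_0(1)$ is positive and invertible. With $S=\varphi_0(1)^{-1/2}$, the range of $\varphi=S\varphi_0(\cdot)S$ generates $\mathfrak B$.*
2. *In every unital representation of $\mathfrak B$ on a finite-dimensional space $\mathcal H$, we have $\varphi_0\in\mathcal P$ and $\operatorname{tr}(WJ(\varphi_0))=0$.*
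3. *In any such representation, let $\psi:M_2\to B(\mathcal L)$ be a unital map in $\mathcal P$ with $\dim\mathcal L<\infty$, and let $V:\mathcal H\to\mathcal L$ be linear. Then $\operatorname{tr}(WJ(V^*\psi V))=\delta^2$ for some $\delta\ge0$, and there is $Y:\mathcal H\to\mathcal L$ with*
$$\|\psi(x)V-Y\varphi_0(x)\|_2\le C\delta\|x\|\qquad(x\in M_2).$$

Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm. We write $T\approx T'$ if $\|T-T'\|_2\le C'\delta$, with $C'$ independent of the representation, $\mathcal L$, $\psi$ and $V$. Right multiplication by a fixed element of $\mathfrak A$ or $\mathfrak B$ preserves this relation. We index the coordinates of $M_4(\mathfrak A)$ by $0,1,2,3$, and write $p_0,\dots,p_3$ for the diagonal projections.

### Proof for PPT maps

By functional calculus, $\mathfrak A$ is generated by a self-adjoint $a\ge2$ and a unitary $u$. Put
$$Q=\begin{pmatrix}0&0&0&u\\a&0&0&0\\0&1&0&0\\0&0&1&0\end{pmatrix},\qquad R=\operatorname{diag}(a^2,a^2,1,1),\qquad J(\varphi_0)=\begin{pmatrix}1&Q\\Q^*&R\end{pmatrix}.$$
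Then $Q$ is invertible and $Qp_j=p_{j+1}Q$, with indices modulo 4. Also
$$R-Q^*Q=(a^2-1)p_1\ge0,\qquad R-QQ^*=(a^2-1)p_0\ge0.\tag{9}$$

*Property 1.* The algebra generated by the range of $\varphi$ contains $\varphi(e_{11})=S^2$ and $\varphi(e_{12})=SQS$, so it contains $Q$. From $Q^*Q=\operatorname{diag}(a^2,1,1,1)$ we obtain $p_0$ and $a^{\pm1}p_0$. Applying $Q$ repeatedly to $a^{-1}p_0$ gives the matrix units $e_{10},e_{20},e_{30}$ of $M_4$, and then $up_0$. These elements generate $\mathfrak B$.

*Property 2.* By (9) and Schur complements, $\varphi_0$ is PPT. Define
$$F=\begin{pmatrix}-Q\\1\end{pmatrix}(1-p_1),\qquad G=\begin{pmatrix}-Q^*\\1\end{pmatrix}(1-p_0),\qquad W=FF^*+(GG^*)^\Gamma.$$
Equation (9) gives $J(\varphi_0)F=0$ and $J(\varphi_0)^\Gamma G=0$. Hence $\operatorname{tr}(WJ(\varphi_0))=0$.

*Property 3.* Put $Z=J(\psi)$. Then $0\le Z\le2$, $0\le Z^\Gamma\le2$, and
$$\delta^2=\|Z^{1/2}(1\otimes V)F\|_2^2+\|(Z^\Gamma)^{1/2}(1\otimes V)G\|_2^2.$$
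Consequently $Z(1\otimes V)F\approx0$ and $Z^\Gamma(1\otimes V)G\approx0$.

Let $Y=\psi(e_{11})V$ and $\mu_{ij}=\psi(e_{ij})V-Y\varphi_0(e_{ij})$. Then $\mu_{11}=0$, and the preceding relations give
$$\mu_{12}(1-p_1)\approx0,\qquad(\mu_{22}-\mu_{21}Q)(1-p_1)\approx0,$$
$$\mu_{21}(1-p_0)\approx0,\qquad(\mu_{22}-\mu_{12}Q^*)(1-p_0)\approx0.$$
Multiply the two right-hand relations by $p_2$ and by $p_3$, and use the left-hand ones. This yields
$$\mu_{12}p_1Q^*\approx\mu_{22}p_2\approx\mu_{21}p_3Q\approx0,\qquad \mu_{21}p_0Q\approx\mu_{22}p_3\approx\mu_{12}p_2Q^*\approx0.$$
Since $Q$ is invertible, $\mu_{12}\approx0$ and $\mu_{21}\approx0$. Then $\mu_{22}(1-p_1)\approx0$ and $\mu_{22}(1-p_0)\approx0$, so $\mu_{22}\approx0$. ∎

### Proof for positive maps

Choose positive invertible generators $a,b$ of $\mathfrak A$. For $z\in\mathbb C$, write $t=|z|^2$ and $x_z=\begin{pmatrix}1&\bar z\\z&t\end{pmatrix}$. Define $\varphi_0$ and a column $f(z)$ by
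$$\varphi_0(x_z)=\begin{pmatrix}1+a+tb&\bar z&0&0\\z&t&\bar z&0\\0&z&1+a^{-1}&\bar za^{-1}\\0&0&za^{-1}&b^{-1}+ta^{-1}\end{pmatrix},\qquad f(z)=\begin{pmatrix}\bar z\\-(1+a+tb)\\z(a+tb)\\-z^2b\end{pmatrix}.$$
Direct multiplication gives $\varphi_0(x_z)f(z)=0$. No commutation between $a$ and $b$ is needed.

*Property 1.* We have
$$\varphi_0(1)=\operatorname{diag}(1+a+b,\ 1,\ 1+a^{-1},\ a^{-1}+b^{-1}).$$
The matrix $D=\varphi(e_{12})$ has invertible entries on its superdiagonal and zeros elsewhere. Functional calculus applied to $D^{*j}D^j$, $j=1,2,3$, gives all the projections $p_j$. Moreover
$$p_1D^*Dp_1=(1+a+b)^{-1}p_1,\qquad p_1DD^*p_1=(1+a^{-1})^{-1}p_1.$$
So the generated algebra contains the whole corner $\mathfrak Ap_1$. The invertible superdiagonal entries link this corner to the other three, so the generated algebra is $\mathfrak B$.

*Property 2.* The coordinate of $f(z)$ with index 1 is invertible. Hence $\varphi_0(x_z)$ is congruent to the direct sum of $0$ and its principal submatrix on the indices $0,2,3$. That submatrix is
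$$(1+a+tb)\oplus\big(\operatorname{diag}(1,b^{-1})+x_z\otimes a^{-1}\big)\ge0.$$
The matrices $x_z$ generate a dense subcone of $M_2^+$, so $\varphi_0$ is positive.

Let $\mathcal Z=\{j+il:0\le j,l\le5\}$, with $j,l$ integers, and put
$$W=\sum_{z\in\mathcal Z}x_z^T\otimes f(z)f(z)^*.$$
Every linear map $\lambda:M_2\to B(\mathcal H)$ satisfies
$$\operatorname{tr}(WJ(\lambda))=\sum_{z\in\mathcal Z}\operatorname{tr}\big(f(z)^*\lambda(x_z)f(z)\big).$$
This vanishes for $\lambda=\varphi_0$.

*Property 3.* Now $\delta^2=\sum_{z\in\mathcal Z}\|\psi(x_z)^{1/2}Vf(z)\|_2^2$. Thus $\psi(x_z)Vf(z)\approx0$ for $z\in\mathcal Z$. This expression is a polynomial in $z,\bar z$ of total degree at most 5. By interpolation on $\mathcal Z$, all its coefficients are $\approx0$.

For $Y=(Y_0,Y_1,Y_2,Y_3)$, write block column $j$ of $\psi(x_z)V-Y\varphi_0(x_z)$ as
$$\alpha_j+\bar z\beta_j+z\gamma_j+t\nu_j.$$
Column 1 of $Y\varphi_0(x_z)$ is $\bar zY_0+tY_1+zY_2$, and the coefficient of $z$ in column 2 is $Y_3a^{-1}$. So we can choose $Y$ with $\beta_1=\gamma_1=\nu_1=\gamma_2=0$. Since $\varphi_0(x_z)f(z)=0$, the coefficients of $\psi(x_z)Vf(z)$ are then as follows.

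| monomial | coefficient | monomial | coefficient |
|---|---|---|---|
| $\bar z$ | $\alpha_0$ | $z^3\bar z^2$ | $\nu_2b$ |
| $\bar z^2$ | $\beta_0$ | $z^2$ | $-\alpha_3b$ |
| $z\bar z^2$ | $\nu_0$ | $z^3$ | $-\gamma_3b$ |
| $1$ | $-\alpha_1(1+a)$ | $z^3\bar z$ | $-\nu_3b$ |
| $z$ | $\alpha_2a$ | $z\bar z$ | $\gamma_0-\alpha_1b+\beta_2a$ |
| $z^2\bar z^2$ | $\beta_2b$ | $z^2\bar z$ | $\alpha_2b+\nu_2a-\beta_3b$ |

The elements $a$, $b$ and $1+a$ are invertible. The ten single-term coefficients show that ten of the twelve remaining unknowns are $\approx0$. The last two coefficients then give $\gamma_0\approx0$ and $\beta_3\approx0$. ∎

## 4. Proofs of Theorems B and C

### 4.1. A uniform separating inequality

We apply Proposition 6 to representations of a group with Kazhdan's property (T). The use of such representations to obstruct exactness goes back to Wassermann [Wa].

A discrete group with property (T) has a finite subset $\mathcal F$ and a constant $\kappa>0$ such that
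$$\max_{g\in\mathcal F}\|\pi(g)\xi-\xi\|\ge\kappa\|\xi\|$$
for every vector $\xi$ in every unitary representation $\pi$ without nonzero invariant vectors. The group $\Lambda=SL_3(\mathbb Z)$ has property (T), as does its product with any finite group [BHV].

The group $\Lambda$ also has irreducible unitary representations of arbitrarily large finite dimension. Indeed, its doubly transitive action on the projective plane over $\mathbb F_p$ gives one of dimension $p^2+p$.

Let $g_1,\dots,g_m$ generate $\Lambda$, and let $\mathfrak A=M_{m+2}(C^*(\Lambda))$, using the full group C\*-algebra. This algebra has two self-adjoint generators. One is $\operatorname{diag}(1,\dots,m+2)$. The other is the self-adjoint matrix $h$ whose only nonzero entries on or above the diagonal are $h_{1j}=1$ for $j\ge2$ and $h_{2,j+2}=g_j$ for $1\le j\le m$. Apply Proposition 6, for either class $\mathcal P$, to obtain $\varphi_0$, $\varphi$, $S$ and $W$.

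Here $\mathfrak B=M_q\otimes C^*(\Lambda)$ with $q=4(m+2)$. For each finite-dimensional irreducible unitary representation $\pi$ of $\Lambda$, let $\mathfrak B$ act on $\mathcal H=\mathbb C^q\otimes\mathcal H_\pi$.

**Lemma 7.** *There is $c>0$, independent of $\pi$, with the following property. Let $\mathcal C$ be the system $\mathrm{Dpsd}_2$ or $\mathrm{Bpsd}_2$ corresponding to $\mathcal P$. If $n=\dim\mathcal H\ge2k$, then*
$$\operatorname{tr}(WX')\ge c\operatorname{tr}X'\qquad(X'\in\mathcal C_n^{[k]}).$$

*Proof.* Any map in $\mathcal P$ can be made unital by restricting to the support of its value at $1$ and conjugating by the inverse square root of that value. So it suffices to treat $X'=J(V^*\psi V)$, where $\psi:M_2\to B(\mathcal L)$ is a unital map in $\mathcal P$ and $\dim\mathcal L\le k$. In this case $\operatorname{tr}X'=\|V\|_2^2$ and $\operatorname{tr}(WX')=\delta^2$.

Proposition 6(3), with $x=1$, gives $Y\approx VS^2$. Therefore $T=VS$ satisfies
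$$\psi(x)T\approx T\varphi(x)\qquad(\|x\|\le1).$$

Put $\widetilde T=\begin{pmatrix}0&T^*\\T&0\end{pmatrix}$ and $y=\varphi(x)\oplus\psi(x)$. The last relation, for $x$ and $x^*$, gives $[\widetilde T,y]\approx0$. We now use the standard inequality
$$\big\|[\,|\widetilde T|,y]\big\|_2\le\big\|[\widetilde T,y]\big\|_2$$
(compare [AY]). It follows by writing $y$ in an eigenbasis of $\widetilde T$ and using $\big||s|-|t|\big|\le|s-t|$. Since $|\widetilde T|=|T|\oplus|T^*|$, we obtain
$$[\,|T|,\varphi(x)]\approx0\qquad(\|x\|\le1).\tag{10}$$

Let $\Lambda_0\subset U(q)$ be a finite group acting irreducibly, such as the group of signed permutation matrices. Choose $\mathcal F$ and $\kappa$ for $\Lambda_0\times\Lambda$, viewed as a group of unitaries in $\mathfrak B$. By Proposition 6(1), each $g\in\mathcal F$ is within $\kappa/8$, in the norm of $\mathfrak B$, of a fixed polynomial in the elements $\varphi(e_{ij})$. Equation (10) and the Leibniz rule give
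$$\max_{g\in\mathcal F}\big\|[\,|T|,g]\big\|_2\le C_1\delta+\tfrac\kappa4\|T\|_2,\tag{11}$$
where $C_1$ is independent of $\pi$, $k$, $\psi$ and $V$.

The group $\Lambda_0\times\Lambda$ acts irreducibly on $\mathcal H$. By Schur's lemma, its conjugation action on traceless operators has no nonzero invariant vector. Since $\operatorname{rank}|T|\le k\le n/2$, Cauchy–Schwarz gives
$$\Big\||T|-\frac{\operatorname{tr}|T|}{n}1\Big\|_2^2=\|T\|_2^2-\frac{(\operatorname{tr}|T|)^2}{n}\ge\tfrac12\|T\|_2^2.$$
So the left side of (11) is at least $\kappa\|T\|_2/\sqrt2$. It follows that
$$\|V\|_2\le\|S^{-1}\|\,\|T\|_2\le C_2\delta$$
for a uniform constant $C_2$. Take $c=C_2^{-2}$. ∎

### 4.2. Proof of Theorem B(1)

First let $d=2$. Given $k$, choose $\pi$ with $n=\dim\mathcal H\ge2k$. Put
$$X=\frac{J(\varphi_0)}{\operatorname{tr}J(\varphi_0)}\in\mathcal C_n,\qquad W'=W-c1.$$
Let $M$ be the norm of $W'$ in $M_2\otimes\mathfrak B$. It does not depend on $\pi$. Proposition 6(2) and Lemma 7 give
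$$\operatorname{tr}(W'X)=-c,\qquad\operatorname{tr}(W'X')\ge0\quad(X'\in\mathcal C_n^{[k]}).\tag{12}$$
Hence $\|X-X'\|_1\ge c/M$. Let $\varepsilon$ be the smaller of the constants obtained for the two classes.

For $d>2$, embed $X$ using $\mathbb C^2\subset\mathbb C^d$. Compressing the first factor back to $\mathbb C^2$ contracts the trace norm. It also maps $\mathrm{Dpsd}_d^{[k]}$ into $\mathrm{Dpsd}_2^{[k]}$ and $\mathrm{Bpsd}_d^{[k]}$ into $\mathrm{Bpsd}_2^{[k]}$. So the same bound holds. ∎

### 4.3. Proof of Theorem B(2)

We amplify by tensor powers and local measurements, an idea used by Beigi and Shor [BS] for separable states.

Take $X$, $W'$ and $M$ from §4.2 in the PPT case, and put $s=1/(4M)$. The operators $E_\pm=\frac12(1\pm sW')$ are separable. To see this, expand $W'=\sum_{j=0}^3\tau_j\otimes W_j$ in the Pauli basis, where each $W_j$ is Hermitian and $\|W_j\|\le M$. Then
$$1\pm sW'=\tfrac14\sum_{j=0}^3\big(1\pm\tau_j\otimes W_j/M\big),$$
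and for Hermitian contractions $A,B$ we have
$$1+A\otimes B=\tfrac12(1+A)\otimes(1+B)+\tfrac12(1-A)\otimes(1-B).$$

First suppose $d=2^\ell$. Let $\rho=X^{\otimes\ell}$, which is a PPT state on $(\mathbb C^2)^{\otimes\ell}\otimes\mathcal H^{\otimes\ell}$. Measure $\{E_+,E_-\}$ on each of the $\ell$ pairs of factors, with outcomes $\omega_1,\dots,\omega_\ell\in\{\pm1\}$. In the state $\rho$, the outcomes are independent with mean $-sc$.

Now let $\sigma$ be a state in $\mathrm{Dpsd}_d^{[k]}$. Condition on $\omega_1,\dots,\omega_{j-1}$ and trace out all pairs except the $j$th. Both $E_\pm$ and the identity are sums of positive rank-one product operators. So the resulting unnormalized state is a sum of operators $(A\otimes B)^*\sigma(A\otimes B)$, with $A:\mathbb C^2\to\mathbb C^d$ and $B:\mathcal H\to\mathcal H^{\otimes\ell}$. It therefore belongs to $\mathrm{Dpsd}_2^{[k]}$. By (12),
$$\mathbb E_\sigma(\omega_j\mid\omega_1,\dots,\omega_{j-1})\ge0.$$

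Put $\alpha=(sc)^2/8$. By the Azuma–Hoeffding inequality, the event $\sum_j\omega_j\le-sc\ell/2$ has probability at least $1-e^{-\alpha\ell}$ under $\rho$ and at most $e^{-\alpha\ell}$ under $\sigma$. Hence
$$\tfrac12\|\rho-\sigma\|_1\ge1-2e^{-\alpha\ell}.\tag{13}$$

For general $d$, take $\ell=\lfloor\log_2d\rfloor$, and extend $\rho$ and the test operator of this event by zero. The compression of $\sigma$ to $\mathbb C^{2^\ell}\otimes\mathcal H^{\otimes\ell}$ lies in $\mathrm{Dpsd}_{2^\ell}^{[k]}$ and has trace at most 1. So (13) still holds.

There is an absolute $d_0$ such that $2e^{-\alpha\ell}\le d^{-\alpha}$ for $d\ge d_0$. Choose $0<\gamma\le\alpha$ with $1-d_0^{-\gamma}\le\varepsilon/2$. The claim follows from (13) when $d\ge d_0$, and from part (1) when $d<d_0$. ∎

### 4.4. Proof of Theorem C

We use the following published facts about a finite-dimensional operator system $\mathcal S$.

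* Exactness of $\mathcal S$ is equivalent to 1-exactness as an operator space, and operator subsystems of exact C\*-algebras are exact [KPTT].
* If $\mathcal S$ is exact, then for every fixed basis and every $\eta>0$ there is $k$ with the following property. For every $n$, every unital completely positive (ucp) map $\mathcal S\to M_n$ is within $\eta$ in norm, on that basis, of a map $\sum_iV_i^*\psi_i(\cdot)V_i$ with $\psi_i:\mathcal S\to M_k$ ucp and $\sum_iV_i^*V_i=1$. This is one direction of the matrix range characterization of Passer and Paulsen [PP].
* $\mathcal S$ has the lifting property if and only if its dual is exact [K, Theorem 6.6].

Let $(\mathcal S,\mathcal C)$ be $(\mathrm{Decomp}_d,\mathrm{Dpsd}_d)$ or $(\mathrm{Sep}_d,\mathrm{Bpsd}_d)$. By the definitions, a map $\chi:M_d\to M_n$ is completely positive on $\mathcal S$ exactly when $J(\chi)\in\mathcal C_n$.

Suppose $\mathcal S$ is exact. Choose $k$ as above for the basis of matrix units and some $\eta<\varepsilon/d^2$. Let $X$ be given by Theorem B(1). Write $X=J(V^*\chi V)$ with $\chi$ ucp on $\mathcal S$, so that $\|V\|_2^2=\operatorname{tr}X=1$.

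Let $\chi'$ be an approximation to $\chi$ of the stated form. Then $X'=J(V^*\chi'V)$ lies in $\mathcal C^{[k]}$, and
$$\|X-X'\|_1\le\sum_{i,j}\|V\|_2^2\,\|\chi(e_{ij})-\chi'(e_{ij})\|\le d^2\eta<\varepsilon.$$
This contradicts Theorem B(1). Thus $\mathcal S$ is not exact, and its dual $\mathcal C$ fails the lifting property. ∎

### 4.5. Consequences

The systems $\mathrm{Psd}_d$, $\mathrm{Psd}_d^\Gamma$ and $\mathrm{Dpsd}_d$ are realized in matrix algebras, and $\mathrm{Bpsd}_d$ is realized in a commutative C\*-algebra. They are therefore exact, and their duals have the lifting property. Together with Theorem C, this settles both properties for all six systems of [BN] and every $d\ge2$.

| system | exact | lifting property |
|---|---|---|
| $\mathrm{Psd}_d,\ \mathrm{Psd}_d^\Gamma$ | yes | yes |
| $\mathrm{Dpsd}_d,\ \mathrm{Bpsd}_d$ | yes | no |
| $\mathrm{Decomp}_d,\ \mathrm{Sep}_d$ | no | yes |

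**Corollary 8.** *The minimal operator system (the one with the smallest cones) over a Lorentz cone of dimension at least 4 is not exact. The operator system spanned by the unit and $g\ge3$ universal anticommuting self-adjoint unitaries fails the lifting property.*

*Proof.* The four-dimensional Lorentz cone is $M_2^+$, and it is a unital positive retract of every larger Lorentz cone. Positive maps between minimal systems are completely positive. So each of these minimal systems contains $\mathrm{Sep}_2$ as a subsystem and cannot be exact.

The realization $x\mapsto x\oplus x^T$ of $\mathrm{Dpsd}_2$ sends the three Pauli matrices to the universal anticommuting triple [EP, §2]. For $g>3$, averaging over sign changes of the remaining generators gives a ucp retraction onto this system. The lifting property passes to ucp retracts, so it fails for every $g\ge3$. ∎
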